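\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the slope bounds of Lu and Zuo]
{A short proof of the slope bounds of Lu and Zuo for irregular fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Zuo proved that a relatively minimal fibration $f:X\to B$ of genus
$g\geq2$, not locally trivial and with relative irregularity $q_f>0$, has
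slope $\lambda_f>\frac{4(g-1)}{g-q_f/2}$. We give a short proof which treats
all fibrations at once. It compares $f_*\omega_f$ with
$f_*(\omega_f\otimes\alpha)$ for a general $\alpha\in\Pic^0(X)$. We also
shorten their proof of the conjecture of Barja and Stoppino for small $q_f$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Throughout, $f:X\to B$ is a fibration of a smooth
projective surface over a smooth projective curve, with connected fibres and
general fibre $F$ of genus $g\geq2$. We assume that $f$ is relatively minimal,
so that a divisor $K_f$ of $\omega_f=\omega_X\otimes f^*\omega_B^{\vee}$ is
nef. Put
\[
\chi_f=\deg f_*\omega_f=\chi(\cO_X)-(g-1)(g(B)-1),\qquad q_f=q(X)-g(B).
\]
The integer $\chi_f$ vanishes if $f$ is locally trivial and is positive
otherwise. In the second case $\lambda_f=K_f^2/\chi_f$ is called the slope
of $f$. Its basic lower bound is the following.

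\begin{theorem}[Cornalba--Harris \cite{CH}, Xiao \cite{Xiao}]\label{thm-chx}
A fibration which is not locally trivial satisfies $\lambda_f\geq4(g-1)/g$.
\end{theorem}

The bound is expected to grow with the relative irregularity $q_f$.

\begin{conjecture}[Barja--Stoppino \cite{BS}]
For $f$ not locally trivial and $q_f<g-1$,
\begin{equation}\label{eq-conj}
\lambda_f\geq\frac{4(g-1)}{g-q_f}.
\end{equation}
\end{conjecture}

Xiao \cite{Xiao} had shown that $q_f>0$ forces $\lambda_f\geq4$. Barja and
Stoppino \cite{BS} obtained the bound $4(g-1)/(g-\lfloor m/2\rfloor)$, where
$m$ is the smaller of $q_f$ and the Clifford index of $F$. Lu and Zuo settled
the hyperelliptic case in \cite{LZhyp}, and removed the dependence on the
Clifford index in \cite[Theorem 1.3]{LZ}. Our main purpose is a short proof of
this last result.

\begin{theorem}[Lu--Zuo]\label{thm-1}
Suppose that $f$ is not locally trivial and that $q_f>0$. Then
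\[
\lambda_f>\frac{4(g-1)}{g-q_f/2}.
\]
\end{theorem}

We also recover their second result \cite[Theorem 1.4]{LZ}, where (i) is
stated for $q_f\leq g/9$.

\begin{theorem}[Lu--Zuo]\label{thm-2}
\leavevmode
\begin{enumerate}
\item[(i)] Inequality \eqref{eq-conj} holds whenever $f$ is not locally
trivial and $q_f\leq(g+8)/9$.
\item[(ii)] For every odd $g\geq3$, it fails for some fibration with
$q_f=(g+1)/2$.
\end{enumerate}
\end{theorem}

The original proof of Theorem \ref{thm-1} is an induction on $g$. It uses the
hyperelliptic case, Castelnuovo's bound and the second multiplication map in
several numerical ranges, and the singularity indices of irregular double
covers. None of these enters our proof of that theorem, whose idea is as
follows. Xiao's method estimates $K_f^2$ by the degrees $d$ of certain linear
series on $F$, and computes $\chi_f$ from their vector space dimensions $r$.
Clifford's theorem gives $r\leq d/2+1$, and the irregularity gives
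$r\leq g-q_f$, which helps only for large $d$. Now twist $\omega_f$ by a
general $\alpha\in\Pic^0(X)$. The degree of the direct image does not drop, and
the new dimensions $r_\alpha$ obey a Clifford inequality improved by $q_f$,
unless the series is empty or non-special. The two estimates complement each
other: $r+r_\alpha\leq d+2-q_f$ whenever $r_\alpha>0$. Since $\chi_f$ is now
counted twice, the gain is $q_f/2$.

The improved Clifford inequality is due to Debarre and Fahlaoui
\cite[Proposition 3.3]{DF}; it was applied to Clifford--Severi equalities in
\cite{BPS}. Its proof is one paragraph, and we include it. The
Harder--Narasimhan filtration of a general twist was used by Barja \cite{Barja}
in his continuous version of Xiao's method. The step we add is to measure the
twisted and untwisted filtrations against a single chain of divisors and to sum
the estimates. The chain is built by the device in Bauer's proof of the Zariski
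decomposition \cite{Bauer}. For Theorem \ref{thm-2}(i) we keep the strategy of
\cite{LZ,LZsev}: \'etale covers show that a slope below $9/2$ produces an
involution. The saving is that the involution we construct acts trivially on
$H^1(X,\cO_X)$, so irregular double covers never occur.

Section \ref{sec-main} states four lemmas and deduces the lower bounds from
them. The two lemmas needed for Theorem \ref{thm-1} are proved in Section
\ref{sec-twist}. The other two serve only for Theorem \ref{thm-2}(i) and are
proved in Section \ref{sec-double}. Section \ref{sec-ex} recalls an example of
Lu and Zuo, which gives Theorem \ref{thm-2}(ii).

\section{Proof of the lower bounds}\label{sec-main}

In Sections \ref{sec-main}--\ref{sec-double} the fibration $f$ is not locally
trivial and, by Theorem \ref{thm-chx}, we may and do assume $q_f>0$.

\begin{definition}
Let $t\geq0$ be a real number. We denote by $\cS_t$ the set of integral
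divisors $Z\geq0$ on $X$ such that $K_f-Z-tF$ is nef.

For a vector bundle $\cE$ on $B$, let $\cE^t$ be the largest term of its
Harder--Narasimhan filtration whose graded pieces all have slope at least $t$
(zero if there is none). For $\alpha\in\Pic^0(X)$ put
\[
r(t)=\rank\,(f_*\omega_f)^t,\qquad
r_\alpha(t)=\rank\big(f_*(\omega_f\otimes\alpha)\big)^t .
\]
\end{definition}

\begin{lemma}\label{lem-chain}
The set $\cS_t$ is non-empty exactly for $t$ in a closed interval $[0,\tau]$,
and then it has a smallest member $Z_t$. Only finitely many divisors $Z_t$
occur. The function $d(t)=(K_f-Z_t)\cdot F$ is non-negative, non-increasing
and left-continuous, and $d(0)=2g-2$. For any
$\tau\geq t_1>\dots>t_{n+1}=0$,
\begin{equation}\label{eq-xiao}
K_f^2\geq\sum_{i=1}^n\big(d(t_i)+d(t_{i+1})\big)(t_i-t_{i+1}).
\end{equation}
In particular,
\begin{equation}\label{eq-xiao2}
K_f^2\geq\big(2g-2+d(\tau)\big)\tau
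\qquad\text{and}\qquad K_f^2\geq2\int_0^\tau d(t)\,dt .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-ranks}
One has $q_f\leq g-1$. For a general $\alpha\in\Pic^0(X)$,
\begin{equation}\label{eq-chi}
\chi_f=\int_0^\tau r(t)\,dt\leq\int_0^\tau r_\alpha(t)\,dt,
\end{equation}
and for all $0<t\leq\tau$,
\begin{align}
r(t)&\leq\min\{d(t)/2+1,\ g-q_f\},\label{eq-r}\\
r_\alpha(t)&\leq\max\{0,\ d(t)+1-g,\ d(t)/2+1-q_f\}.\label{eq-ra}
\end{align}
\end{lemma}

If $\sigma$ is an involution of $X$ over $B$, its \emph{quotient fibration}
$h:Y\to B$ is a relatively minimal smooth model of $X/\sigma\to B$. We write
$\gamma$ for the genus of $h$.

\begin{lemma}\label{lem-inv}
If $\lambda_f<9/2$, then $X$ has an involution over $B$ whose quotient
fibration satisfies $q_h=q_f\leq\gamma$ and $4(\gamma-1)<g-1$.
\end{lemma}

\begin{lemma}\label{lem-double}
Suppose that $X$ has an involution over $B$ with $\gamma\geq2$,
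$4(\gamma-1)\leq g-1$ and $K_h^2\geq4\chi_h$. Then
$\lambda_f\geq4(g-1)/(g-\gamma)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Take $\alpha$ general, and put $\rho=r+r_\alpha$ and
\[
\kappa=1-\frac{q_f-1}{2g-3}.
\]
Since $1\leq q_f\leq g-1$, we have $1/2<\kappa\leq1$. Adding \eqref{eq-r} and
\eqref{eq-ra} gives $\rho\leq\max\{d/2+1,\ d+2-q_f\}$, which is at most
$1+\kappa d$ when $d\leq2g-3$. When $d=2g-2$, they give
$\rho\leq(g-q_f)+(g-1)=1+\kappa(2g-3)$. Thus
\begin{equation}\label{eq-key}
\rho(t)\leq1+\kappa\min\{d(t),\,2g-3\}\qquad(0<t\leq\tau).
\end{equation}

By \eqref{eq-chi}, $\tau>0$. Let $d_1<\dots<d_n$ be the values of $d$ on
$(0,\tau]$. They are integers, taken on intervals $(t_{i+1},t_i]$ with
$t_1=\tau$ and $t_{n+1}=0$. Set $d_{n+1}=d(0)=2g-2$. For each $i\leq n$,
either $d_{i+1}\geq d_i+1$ or $d_i=d_{i+1}=2g-2$. So \eqref{eq-key} yields
\begin{equation}\label{eq-step}
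2\rho(t)\leq\kappa(d_i+d_{i+1}-1)+2\qquad(t_{i+1}<t\leq t_i).
\end{equation}
Integrate, and use \eqref{eq-chi}, \eqref{eq-xiao} and \eqref{eq-xiao2}:
\begin{equation}\label{eq-final}
4\chi_f\leq\kappa K_f^2+(2-\kappa)\tau
\leq\Big(\kappa+\frac{2-\kappa}{2g-2}\Big)K_f^2
=\frac{2g-q_f}{2g-2}\,K_f^2 .
\end{equation}

It remains to exclude equality. If $d_1>0$, the second inequality in
\eqref{eq-final} is strict by \eqref{eq-xiao2}. If $d_1=0$ and $d_2\geq2$,
then \eqref{eq-step} is strict for $i=1$. If $d_1=0$ and $d_2=1$, then
$n\geq2$, and $r\leq1$, $r_\alpha=0$ on $(t_3,t_2]$ by \eqref{eq-r} and
\eqref{eq-ra}; so \eqref{eq-step} is strict for $i=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}\,{\rm(i)}]
By \eqref{eq-ra} we have $r_\alpha\leq d/2$. Hence \eqref{eq-xiao2} and
\eqref{eq-chi} give Xiao's bound $K_f^2\geq4\chi_f$, which is \eqref{eq-conj}
for $q_f=1$.

Let $2\leq q_f\leq(g+8)/9$. The right side of \eqref{eq-conj} is then at most
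$9/2$, so we may assume $\lambda_f<9/2$. Lemma \ref{lem-inv} provides a
quotient fibration $h$ with $\gamma\geq q_h=q_f\geq2$. It satisfies
$K_h^2\geq4\chi_h$, by Xiao's bound applied to $h$, or because $\chi_h=0$ if
$h$ is locally trivial. By Lemma \ref{lem-double},
$\lambda_f\geq4(g-1)/(g-\gamma)\geq4(g-1)/(g-q_f)$.
\end{proof}

\section{Direct images and their twists}\label{sec-twist}

\subsection{Preliminaries}\label{sec-pre}
For any vector bundle $\cE$ on $B$, the sum of the degrees of the
Harder--Narasimhan pieces of positive slope is $\int_0^\infty\rank\cE^t\,dt$.
Therefore
\begin{equation}\label{eq-deg}
\deg\cE\leq\int_0^\infty\rank\cE^t\,dt,
\quad\text{with equality if $\cE$ is nef.}
\end{equation}

The bundle $f_*\omega_f$ is nef \cite{Fujita}, so every non-zero map
$f_*\omega_f\to\cO_B$ is onto. By the Leray sequence and relative duality,
these maps form the $q_f$-dimensional space
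\[
H^0(B,R^1f_*\cO_X)=H^1(X,\cO_X)/H^1(B,\cO_B).
\]
This space thus injects into every fibre of $R^1f_*\cO_X$. It follows that
$\cO_B^{\oplus q_f}$ is a quotient of $f_*\omega_f$, and that for a smooth
fibre $F$ the image $A$ of $\Pic^0(X)\to\Pic^0(F)$ is an abelian variety of
dimension $q_f$.

\begin{lemma}[Debarre--Fahlaoui]\label{lem-df}
Let $C$ be a smooth curve of genus $g$, let $A\subseteq\Pic^0(C)$ be an abelian
subvariety of dimension $q$, and let $L$ be a line bundle of degree $d$. For
general $\alpha\in A$,
\[
h^0(L\otimes\alpha)\leq\max\{0,\ d+1-g,\ d/2+1-q\}.
\]
\end{lemma}

\begin{proof}
Let $U\subseteq A$ be the dense open set on which $h^0(L\otimes\alpha)$ takes
its least value $a$. On $U$ the residual bundle
$\omega_C\otimes(L\otimes\alpha)^{-1}$ has $a'=a-d+g-1$ sections. We may assume
$a,a'>0$. Let $W\subseteq H^0(\omega_C)$ be the annihilator of
$T_0A\subseteq H^1(\cO_C)$; it has dimension $g-q$. Since $h^0$ is constant on
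$U$, every section $s$ of $L\otimes\alpha$ with $\alpha\in U$ extends to first
order in every direction $v\in T_0A$. That is, $v\cup s=0$ in
$H^1(L\otimes\alpha)$. By Serre duality, $ss'\in W$ for every section $s'$ of
the residual bundle. So $(\alpha,D,D')\mapsto D+D'$ maps the variety
\[
\big\{(\alpha,D,D')\ :\ \alpha\in U,\ D\in|L\otimes\alpha|,\
D'\in|\omega_C\otimes(L\otimes\alpha)^{-1}|\big\}
\]
into $\mathbb P(W)$. Its fibres are finite, because an effective divisor has
finitely many effective subdivisors and $D$ determines $\alpha$. Hence
$q+(a-1)+(a'-1)\leq g-q-1$, which says $a\leq d/2+1-q$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-chain}}
Let $Z,Z'\in\cS_t$, and let $Z''$ be their coefficientwise minimum. Given an
irreducible curve $C$, one of the effective divisors $Z-Z''$ and $Z'-Z''$ does
not contain $C$. So $(K_f-Z''-tF)\cdot C\geq0$, and $Z''\in\cS_t$. A non-empty
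$\cS_t$ therefore has a smallest member $Z_t$. As $K_f$ and $F$ are nef,
$Z_0=0$ and $\cS_t\subseteq\cS_s$ for $s\leq t$, whence $Z_s\leq Z_t$.

For an ample divisor $H$ we have $H\cdot Z_t+tH\cdot F\leq H\cdot K_f$. So $t$
is bounded, and the increasing chain $(Z_t)$ has finitely many members. For
fixed $Z$ the condition $Z\in\cS_t$ is closed in $t$. Hence $Z_t$ is defined on
a closed interval and is left-continuous. The assertions on $d(t)$ follow,
since $d(t)=N_t\cdot F$ for the nef class $N_t=K_f-Z_t-tF$.

Finally, as in \cite[Lemma 2]{Xiao}, for $s\leq t$ we have
\[
N_s^2-N_t^2=(N_s+N_t)\cdot\big(Z_t-Z_s+(t-s)F\big)
\geq\big(d(s)+d(t)\big)(t-s).
\]
Summing, and using $N_0=K_f$ and $N_{t_1}^2\geq0$, gives \eqref{eq-xiao}. For
\eqref{eq-xiao2}, apply it to the sequence $\tau,0$, and to the sequence
formed by $\tau$, the jumps of $d$, and $0$. \qed

\subsection{Proof of Lemma \ref{lem-ranks}}\label{sec-pf-ranks}
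Let $\alpha\in\Pic^0(X)$ be arbitrary, and put $L=\omega_f\otimes\alpha$ and
$\cE=f_*L$. We claim that
\begin{equation}\label{eq-incl}
\cE^t=0\ \text{ for } t>\tau,\qquad
\cE^t\subseteq f_*\big(L(-Z_t)\big)\ \text{ for } 0<t\leq\tau .
\end{equation}
Suppose $\cE^t\neq0$, and let $Z$ be the divisorial part of the zero scheme of
$f^*\cE^t\to L$. On the normalization of any irreducible curve $C\subset X$,
the induced map $f^*\cE^t\to L(-Z)$ is non-zero. There $f^*\cE^t$ has minimal
slope at least $tF\cdot C$: it is trivial if $C$ is vertical, and otherwise we
use that finite pull-back preserves semistability. Thus
$(K_f-Z)\cdot C\geq tF\cdot C$, so that $Z\in\cS_t$. Hence $t\leq\tau$ and
$Z\geq Z_t$, proving \eqref{eq-incl}.

Fix a smooth fibre $F$ not contained in $Z_\tau$, and put
$L_t=\cO_F(K_f-Z_t)\subseteq\omega_F$. This line bundle has degree $d(t)$. By
\eqref{eq-incl} and semicontinuity,
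\[
r(t)\leq h^0(L_t),\qquad r_\alpha(t)\leq h^0(L_t\otimes\alpha|_F).
\]
Clifford's theorem gives $r(t)\leq d(t)/2+1$. For $t>0$ the bundle
$(f_*\omega_f)^t$ maps to zero in the quotient $\cO_B^{\oplus q_f}$, so
$r(t)\leq g-q_f$. This is \eqref{eq-r}. Lemma \ref{lem-df}, applied to $A$ and
the finitely many $L_t$, gives \eqref{eq-ra} for general $\alpha$.

A general $\alpha$ is non-trivial on $F$, since $q_f>0$. Then $\cE$ has rank
$g-1$ and $R^1f_*L$ is a torsion sheaf. On $X$ we have
$\chi(L)=\chi(\omega_f)$, and $R^1f_*\omega_f=\cO_B$. So Riemann--Roch on $B$
gives
\[
\deg\cE=\chi_f+\operatorname{length}R^1f_*L\geq\chi_f .
\]
Now \eqref{eq-chi} follows from \eqref{eq-deg} and \eqref{eq-incl}. Lastly
$\chi_f>0$, so $r(t)>0$ for some $t>0$, and $q_f\leq g-1$. \qed

\medskip
This completes the proof of Theorem \ref{thm-1}.

\section{Small slope and double covers}\label{sec-double}

\subsection{Preliminaries}
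We use two further standard facts. The bundle $f_*\omega_f^{\otimes2}$ is nef
\cite{Viehweg}, and has degree $K_f^2+\chi_f$ by Riemann--Roch. Also, if
$\Gamma\subseteq\mathbb P^{r-1}$ is an irreducible non-degenerate curve of
degree $\delta$, then quadrics restrict on $\Gamma$ to a space of dimension at
least
\begin{equation}\label{eq-cast}
r+\min\{\delta,\,2r-3\}.
\end{equation}
Indeed, a general hyperplane section imposes at least $\min\{\delta,2r-3\}$
conditions on quadrics \cite[Chapter III, \S2]{ACGH}, and the multiples of the
equation of the hyperplane contribute $r$ more dimensions.

The next statement is a crude form of the estimates in \cite[\S3]{LZ}.

\begin{proposition}\label{prop-92}
If $\big(2+\frac5{g-1}\big)\lambda_f<9$, then $X$ has an involution over $B$
with $4\gamma<g-1$ which commutes with all automorphisms of $X$ over $B$.
\end{proposition}

\begin{proof}
Assume that there is no such involution. Put $\cE=f_*\omega_f$, and let
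$\theta(t)$ be the rank of the image of
$\cE^t\otimes\cE^t\to f_*\omega_f^{\otimes2}$. We claim that
\begin{equation}\label{eq-five}
d(t)+\theta(t)\geq5\big(r(t)-1\big)\qquad(0<t\leq\tau).
\end{equation}
We drop $t$ from the notation and may assume $r\geq2$. The series cut out by
$\cE^t$ maps a general fibre $F$ with some degree $m$ onto a curve
$\Gamma\subseteq\mathbb P^{r-1}$ of degree $\delta$ and geometric genus
$\gamma$. By \eqref{eq-incl}, $m\delta\leq d$. If $\delta\geq2r-3$, then
\eqref{eq-cast} gives $\theta\geq3r-3$, and \eqref{eq-r} gives $d\geq2r-2$, as
required.

Let $\delta<2r-3$. Then $d+\theta\geq r+(m+1)\delta$, and it suffices to show
$(m+1)\delta\geq4(r-1)$. By Clifford's theorem the hyperplane bundle on the
normalization of $\Gamma$ is non-special. Hence $\delta\geq r-1+\gamma$, which
settles the case $m\geq3$. Also $m\neq1$, because a subsheaf of $\omega_F$ is
special. If $m=2$, the map $X\dashrightarrow\mathbb P(\cE^t)$ defines an
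involution over $B$, which is biregular by relative minimality. Every
automorphism of $X$ over $B$ preserves $\cE^t$, and so commutes with this
involution. Our assumption gives $4\gamma\geq g-1\geq\delta$, whence
$3\delta\geq4(r-1)$. This proves \eqref{eq-five}.

The image of $\cE^t\otimes\cE^t$ has minimal slope at least $2t$, so it lies in
$(f_*\omega_f^{\otimes2})^{2t}$. By \eqref{eq-deg},
$K_f^2+\chi_f\geq2\int_0^\tau\theta(t)\,dt$. Together with \eqref{eq-xiao2},
\eqref{eq-chi} and \eqref{eq-five}, this gives
\[
2K_f^2+\chi_f\geq10\chi_f-10\tau\geq10\chi_f-\frac{5}{g-1}K_f^2,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of Lemma \ref{lem-inv}}
Choose an abelian subvariety $P\subseteq\Pic^0(X)$ mapping isogenously onto
$A\subseteq\Pic^0(F)$. For a large odd prime $p$, restriction identifies the
torsion subgroups $P[p]$ and $A[p]$. Let $\pi:\wt X\to X$ be the \'etale cover
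with $\pi_*\cO_{\wt X}=\bigoplus_{\alpha\in P[p]}\alpha$. Its Galois group $G$
has order $p^{2q_f}$, and the summands are the eigensheaves of $G$. Only the
trivial summand has a section on $F$, so $\pi^{-1}(F)$ is connected. Thus
$\tilde f=f\circ\pi$ is a relatively minimal fibration with
\[
\tilde g-1=|G|(g-1),\qquad \lambda_{\tilde f}=\lambda_f<9/2,\qquad
q_{\tilde f}>0.
\]
For $p$ large, Proposition \ref{prop-92} gives an involution $\tilde\sigma$ of
$\wt X$ over $B$ which commutes with $G$, and whose quotient has genus
$\tilde\gamma<(\tilde g-1)/4$. Since $|G|$ is odd, $\tilde\sigma$ descends to a
non-trivial involution $\sigma$ of $X$. Hurwitz's formula for
$\pi^{-1}(F)/\tilde\sigma\to F/\sigma$ gives
$\tilde\gamma-1\geq|G|(\gamma-1)$, so $4(\gamma-1)<g-1$.

As $\tilde\sigma$ commutes with $G$, it preserves each eigensheaf. So
$\sigma^*$ fixes $A[p]$ pointwise. On the abelian subvariety $(1-\sigma^*)A$
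it acts as $-1$. This subvariety therefore has no point of order $p$, and is
zero. Hence $\sigma$ acts trivially on
$T_0A=H^1(X,\cO_X)/H^1(B,\cO_B)$, and thus on $H^1(X,\cO_X)$. This gives
$q_h=q_f$. Finally $T_0A\subseteq H^1(F,\cO_F)^\sigma$ gives
$q_f\leq\gamma$. \qed

\subsection{Proof of Lemma \ref{lem-double}}
The bound is that of Cornalba and Stoppino \cite{CS}, who assume
$g\geq4\gamma+1$ and no condition on $h$. As in \cite[\S4]{LZ}, we use the
Hodge index theorem.

Let $\vartheta:X'\to X$ blow up the isolated fixed points of the involution.
Let $\pi:X'\to Y'$ be the quotient map, with $Y'$ smooth and
$\pi_*\cO_{X'}=\cO_{Y'}\oplus\cO_{Y'}(-L)$, and let $\psi:Y'\to Y$ be the
contraction to the relatively minimal model. The double cover formulas
\cite[V.22]{BHPV} read
\[
K_{X'/B}=\pi^*(K_{Y'/B}+L),\qquad
\chi_f=2\chi_h+\tfrac12L\cdot(K_{Y'/B}+L).
\]
Consequently
\[
K_f^2-4\chi_f\geq K_{X'/B}^2-4\chi_f
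=K_{X'/B}\cdot\pi^*K_{Y'/B}-8\chi_h .
\]
Put $M=\vartheta^*K_f$ and $N=\pi^*\psi^*K_h$. The exceptional curves of
$\vartheta$ map to vertical $(-2)$-curves, so they have degree zero on
$\pi^*K_{Y'/B}$. Since $M$ is nef and $K_{Y'/B}-\psi^*K_h$ is effective,
\[
K_{X'/B}\cdot\pi^*K_{Y'/B}=M\cdot\pi^*K_{Y'/B}\geq M\cdot N .
\]
The class $2(\gamma-1)M-(g-1)N$ has degree zero on a fibre, so its square is at
most zero. With $M^2=K_f^2$, $N^2=2K_h^2$ and the hypotheses, this gives
\[
M\cdot N\geq\frac{\gamma-1}{g-1}K_f^2+\frac{g-1}{2(\gamma-1)}K_h^2
\geq\frac{\gamma-1}{g-1}K_f^2+8\chi_h .
\]
Combining the last three displays, $\frac{g-\gamma}{g-1}K_f^2\geq4\chi_f$. \qed

\section{Examples}\label{sec-ex}

The following example is taken from \cite[Example 5.1]{LZ}. It proves Theorem
\ref{thm-2}(ii).

\begin{example}
Let $\eta:C\to E$ be a double cover of an elliptic curve, with $C$ of genus
$n\geq3$. The symmetric square $X=C^{(2)}$ is a minimal surface with
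\[
q(X)=n,\qquad K_X^2=(n-1)(4n-9),\qquad \chi(\cO_X)=\tfrac12(n-1)(n-2);
\]
see \cite[\S2.4]{MP}. Define $f:X\to E$ by $f(x+y)=\eta(x)+\eta(y)$. The
preimage in $C\times C$ of a general fibre $F$ is a double cover of $C$
branched at $4n-4$ points. It is therefore connected, with canonical degree
$8n-8$. It is also a double cover of $F$, ramified at its $8$ points on the
diagonal. Hence $g=2n-3$ and $q_f=n-1=(g+1)/2$. As the base is elliptic,
\[
\lambda_f=\frac{K_X^2}{\chi(\cO_X)}=8-\frac4{g-1}<8=\frac{4(g-1)}{g-q_f}.
\]
\end{example}

\end{document}
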